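\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathbf e}
\newcommand{\prim}{\mathrm{prim}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dlog}{dlog}

\title[Complete intersections on Fermat hypersurfaces]{Complete intersections and Hodge classes\\ on Fermat hypersurfaces of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

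\begin{document}

\begin{abstract}
For odd $m$, we prove that complete intersections span the Hodge classes of the degree $m$ Fermat hypersurfaces in every dimension if and only if $m$ is a prime power. For every other odd degree we exhibit Hodge eigenspaces in which no complete intersection, and hence no Koszul matrix factorization, has a component. As a special case, we prove the conjecture of Favero and Kelly on Koszul factorizations of the degree $33$ Fermat fourfold.
\end{abstract}
\maketitle

\section{Introduction}

Let $Q=x_0^m+\dots+x_{n+1}^m$ and let $X=X^n_m\subseteq\PP^{n+1}$ be the complex Fermat hypersurface $Q=0$, of even dimension $n=2k\ge2$. The simplest way to produce a $k$-dimensional cycle on $X$ is to find an identity of homogeneous polynomials
\begin{equation}\label{eq:koszul}
Q=f_0g_0+\dots+f_kg_k .
\end{equation}
In algebra, \eqref{eq:koszul} defines a Koszul matrix factorization of $Q$. In geometry, it defines the subscheme $Z(f_0,\dots,f_k)\subseteq X$. Throughout, a \emph{complete intersection} on $X$ means a $k$-dimensional subscheme of $X$ which is cut out in $\PP^{n+1}$ by $k+1$ forms. The forms may have any degrees, and the subscheme may be singular or nonreduced.

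The classical cycles on Fermat hypersurfaces are of this kind. Ran \cite{Ran} and Shioda \cite{Shioda} showed that linear spaces span the Hodge classes when $m$ is prime. Aoki and Shioda \cite{AS} and Aoki \cite{Aoki87} found nonlinear complete intersections. Combined with the correspondences between Fermat hypersurfaces of different dimensions \cite{SK}, these prove the Hodge conjecture in prime power degree. Further cases were treated in \cite{daSilva,Jum,MMRV}. A recent preprint of OpenAI \cite{OpenAI} on CM abelian varieties implies the Hodge conjecture for all Fermat hypersurfaces, since their cohomology is built from that of Fermat curves. We do not use that result.

These works leave open whether identities of the form \eqref{eq:koszul} are enough to produce the cycles. Favero and Kelly \cite{FK} obtained a missing class on $X^4_{33}$ from scrolls on a cubic fourfold, and conjectured that no Koszul factorization detects it \cite[Remark~4.10]{FK}. Our main result answers the question for every odd degree.

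\begin{theorem}\label{thm:main}
Let $m\ge3$ be odd. The following are equivalent.
\begin{enumerate}
\item For every even $n$, the Hodge classes in $H^n(X^n_m,\Q)$ are spanned by classes of complete intersections.
\item The integer $m$ is a prime power.
\end{enumerate}
\end{theorem}

The solutions of \eqref{eq:koszul} have not been classified, and we do not attempt to list them. The obstruction is instead the size of a class in the Hodge lattice. For a Hodge class $v$, put $\|v\|^2=(-1)^k\,v_\prim\cdot v_\prim$. A short computation (Proposition~\ref{prop:ci}) shows that every complete intersection $Z$ satisfies
\[
\|[Z]\|^2\le m^{n+1}/2^{n+2}.
\]
Now $H^n_\prim(X,\C)$ is a sum of lines $V(\alpha)$, indexed by characters $\alpha$ of the group of diagonal symmetries. To two odd primes $p<q$ we attach an even number $n(p,q)$ and an explicit nonempty set $\Sigma(p,q)$ of Hodge characters of order $pq$ in that dimension (Definition~\ref{def:sigma}). The first values are as follows.
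\[
\begin{array}{c|cccccccc}
pq&15&21&33&35&39&51&55&57\\ \hline
n(p,q)&2&2&4&6&4&8&8&8
\end{array}
\]

\begin{theorem}\label{thm:gap}
Let $m$ be odd, let $p<q$ be primes dividing $m$, and let $n=n(p,q)$. If an integral Hodge class $v\in H^n(X^n_m,\Z)$ has a nonzero component in $V(\alpha)$ for some $\alpha\in\Sigma(p,q)$, then
\[
\|v\|^2>m^{n+1}/2^{n+2}.
\]
Consequently, no complete intersection has a nonzero component in any of these eigenspaces.
\end{theorem}

The class studied by Favero and Kelly belongs to $\Sigma(3,11)$, and we obtain their conjecture.

\begin{corollary}\label{cor:33}
No Koszul factorization of $x_0^{33}+\dots+x_5^{33}$ has a primitive Chern character in which the monomial $x_0^{18}x_1^{6}x_2^{12}x_3^{9}x_4^{27}x_5^{21}$ has nonzero coefficient.
\end{corollary}

The idea behind Theorem~\ref{thm:gap} is that an eigencomponent of an integral class can be small, together with its Galois conjugates, only if it has a large denominator. Denominators arise from congruences between the characters occurring in the class. We prove that a character in $\Sigma(p,q)$ is not congruent, modulo any prime, to a Hodge character outside $\Sigma(p,q)$. Congruences inside $\Sigma(p,q)$ do create denominators, which we bound by polynomial interpolation over $\F_p$ and $\F_q$. The bound shows that a large denominator requires many nonzero components, and each of these contributes to $\|v\|^2$.

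We use Pham's description of the integral homology of $X$ \cite{Pham,Looijenga}, which was applied to lattices of cycles in \cite{DS,AMV}. The characters in $\Sigma(p,q)$ come from the theory of the gap between Hodge characters and standard ones \cite{Aoki83}. They are variants of the gamma monomials of Das \cite{Das} and Anderson \cite{Anderson}. For the implication (2)$\Rightarrow$(1) of Theorem~\ref{thm:main}, we iterate Aoki's construction \cite{Aoki87} along a tree, which gives a complete intersection for each Hodge character without any change of dimension.

\section{The norm of a Hodge class on a Fermat hypersurface}

From now on $m$ is odd and $N=n+2$. For $a\in\Q/\Z$, let $\langle a\rangle\in[0,1)$ be its representative and let $\ee(a)=e^{2\pi ia}$. Put $B(a)=\langle a\rangle-\frac12$ for $a\neq0$, and $B(0)=0$.

\subsection{Hodge characters}

The group $G=\mu_m^N/\mu_m$, of order $m^{n+1}$, acts on $X$. We write its characters as tuples $\alpha=(\alpha_0,\dots,\alpha_{n+1})$ of elements of $\frac1m\Z/\Z$ with sum zero. The primitive cohomology is the sum of the eigenspaces $V(\alpha)$ for which all $\alpha_i\ne0$, and each of these is a line. Under the Griffiths residue map, $V(\alpha)$ corresponds to the monomial
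\[
M(\alpha)=\prod_i x_i^{m\langle\alpha_i\rangle-1}\in\Jac(Q).
\]
We call $\alpha$ a \emph{Hodge character} if all $\alpha_i\neq0$ and $\sum_iB(t\alpha_i)=0$ for every $t\in(\Z/m)^\times$. The complex span of the primitive Hodge classes is the sum of the corresponding lines $V(\alpha)$ \cite[Theorem~I]{Shioda}. We write $v_\alpha$ for the component of a class $v$ in $V(\alpha)$, and $\supp v=\{\alpha\mid v_\alpha\ne0\}$.

To a tuple $\alpha$ of nonzero elements of $\frac1m\Z/\Z$ we attach the odd function
\[
\nu_\alpha(a)=\#\{i\mid\alpha_i=a\}-\#\{i\mid\alpha_i=-a\}.
\]
It determines $\alpha$ up to order and up to pairs of opposite entries. Call an odd function $\nu\colon\frac1M\Z/\Z\to\Q$ \emph{balanced} if $\sum_a\nu(a)B(ta)=0$ for all $t\in(\Z/M)^\times$. We extend functions by zero to $\Q/\Z$, and the condition does not depend on $M$. Thus $\alpha$ is a Hodge character if and only if $\nu_\alpha$ is balanced.

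\begin{proposition}[Koblitz, Ogus \cite{KO}]\label{prop:KO}
An odd function $\nu\colon\frac1M\Z/\Z\to\Q$ is balanced if and only if
\[
\nu(a)=\sum_{r\mid M,\ r\text{ prime}}\bigl(u_r(ra)-u_r(a)\bigr)
\]
for some odd $\Q$-valued functions $u_r$ supported on $\frac rM\Z/\Z$.
\end{proposition}

This is the odd part of the statement that the reflection and distribution relations generate all solutions of the Hodge condition over $\Q$. When $M$ is prime, it says that the only balanced function is zero.

\subsection{Complete intersections}

Suppose that \eqref{eq:koszul} holds and that none of the forms is a nonzero constant. A common zero of the $N$ forms $f_i,g_i$ would be a singular point of $X$. Hence they form a regular sequence, and $Z=Z(f_0,\dots,f_k)$ is a complete intersection. Its class is given by the following result.

\begin{theorem}[Villaflor \cite{Villaflor}; see also {\cite[Theorem~3.12]{FK}}]\label{thm:det}
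In $\Jac(Q)$, the primitive part of $[Z]$ is a nonzero multiple of the Jacobian determinant of $(f_0,g_0,\dots,f_k,g_k)$.
\end{theorem}

The norm of a complete intersection follows from the usual self-intersection formula.

\begin{proposition}\label{prop:ci}
If $Z$ is a complete intersection on $X$ of degrees $d_0,\dots,d_k$, then
\[
\|[Z]\|^2=\frac1m\prod_{i=0}^kd_i(m-d_i)\le\frac{m^{n+1}}{2^{N}}.
\]
\end{proposition}

\begin{proof}
Since $X$ is smooth, $Z$ is regularly embedded in $X$, with normal bundle the kernel of a surjection $\bigoplus\mathcal O_Z(d_i)\to\mathcal O_Z(m)$. Put $d=\prod d_i$. By \cite[Corollary~6.3]{Fulton}, $[Z]^2$ is $d$ times the coefficient of $t^k$ in $\prod(1+d_it)/(1+mt)$. Thus
\[
[Z]^2=\frac dm\Bigl(d-\prod_i(d_i-m)\Bigr).
\]
Subtracting $d^2/m$ gives the square of the primitive part, which proves the formula.

If some $d_i=m$, the inequality is clear. Otherwise write $Q$ as in \eqref{eq:koszul}, with $f_i$ the equations of $Z$. No $g_i$ is a nonzero constant, so by the discussion above every $g_i$ is nonzero. Hence $0<d_i<m$ and $0<d_i(m-d_i)\le m^2/4$.
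\end{proof}

\subsection{Periods and their denominators}

Let $\gamma_i\in G$ multiply $x_i$ by $\ee(1/m)$. By Pham's theorem \cite{Pham} (see \cite[\S2]{Looijenga}), there is a primitive cohomology class $\delta\in H^n(X,\Z)$ such that
\begin{equation}\label{eq:pham}
\sum_{\gamma\in G}(\delta\cdot\gamma^*\delta)\,\gamma=\pm\prod_{i=0}^{n+1}(1-\gamma_i)\qquad\text{in }\Z[G].
\end{equation}
Fix an integral Hodge class $v$, and put
\[
c_\alpha=v_\alpha\cdot\delta_{-\alpha},\qquad w(\alpha)=\prod_i\bigl(1-\ee(\alpha_i)\bigr).
\]
For a Hodge character we have $\sum\langle\alpha_i\rangle=N/2$, so $w(\alpha)=\prod_i2\sin\pi\langle\alpha_i\rangle>0$.

\begin{proposition}\label{prop:periods}
The numbers $c_\alpha$ have the following properties.
\begin{enumerate}
\item They lie in $\Q(\mu_m)$, and the automorphism attached to $t\in(\Z/m)^\times$ sends $c_\alpha$ to $c_{t\alpha}$. Moreover, $c_\alpha\ne0$ exactly when $\alpha\in\supp v$.
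\item For every $P\in\Z[t_0,\dots,t_{n+1}]$, the sum $\sum_\alpha c_\alpha P(\ee(\alpha_0),\dots,\ee(\alpha_{n+1}))$ is an integer.
\item We have $\|v\|^2=m^{n+1}\sum_{\alpha\in\supp v}|c_\alpha|^2/w(\alpha)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The integer $v\cdot\gamma^*\delta$ equals $\sum_\alpha c_\alpha\alpha(\gamma)^{-1}$. This proves (2) for monomials, and hence in general. Fourier inversion gives
\[
c_\alpha=|G|^{-1}\sum_\gamma(v\cdot\gamma^*\delta)\,\alpha(\gamma).
\]
The same formula for $\delta$, together with \eqref{eq:pham}, gives $\delta_\alpha\cdot\delta_{-\alpha}=\pm w(\alpha)/|G|\ne0$. This proves (1).

Write $v_\alpha=\lambda\delta_\alpha$. As $v$ and $\delta$ are real, $v_{-\alpha}=\bar\lambda\delta_{-\alpha}$, so $|v_\alpha\cdot v_{-\alpha}|=|G|\,|c_\alpha|^2/w(\alpha)$. By the Hodge--Riemann relations, $(-1)^kv_\alpha\cdot v_{-\alpha}\ge0$. Summing over $\alpha$ gives (3).
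\end{proof}

For a prime $r$, call two characters \emph{$r$-congruent} if their difference has $r$-power order. For $\alpha\in\supp v$, let $C_r(\alpha)$ be the set of characters in $\supp v$ which are $r$-congruent to $\alpha$. Its elements are determined by their $r$-primary parts. If these parts are all killed by $r$, we regard $C_r(\alpha)$ as a subset of $(\frac1r\Z/\Z)^N=\F_r^N$.

\begin{definition}
The \emph{interpolation degree} $D(C)$ of a nonempty set $C\subseteq\F_r^N$ is the least $D$ such that every function $C\to\F_r$ is given by a polynomial of degree at most $D$.
\end{definition}

\begin{proposition}\label{prop:denom}
Let $\alpha\in\supp v$ and $C=C_r(\alpha)$.
\begin{enumerate}
\item If $C=\{\alpha\}$, then $c_\alpha$ is integral at the primes above $r$.
\item If $r\mid m$ and $C\subseteq\F_r^N$ as above, then $(\ee(1/r)-1)^{D(C)}c_\alpha$ is integral at the primes above $r$.
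\end{enumerate}
\end{proposition}

\begin{proof}
Let $O$ be the localization of $\Z[\mu_m]$ at a prime above $r$. We evaluate polynomials in $O[t]=O[t_0,\dots,t_{n+1}]$ at a character $\beta$ by setting $t_i=\ee(\beta_i)$.

If $\beta\in C$ and $\beta'\in\supp v\setminus C$, then $\ee(\beta_i)-\ee(\beta'_i)$ is a unit of $O$ for some $i$. So there is $L_{\beta\beta'}\in O[t]$ with value $1$ at $\beta$ and $0$ at $\beta'$. The polynomial $\prod_{\beta'}\bigl(1-\prod_\beta(1-L_{\beta\beta'})\bigr)$ is $1$ on $C$ and $0$ on the rest of $\supp v$. Proposition~\ref{prop:periods}(2) therefore gives
\begin{equation}\label{eq:local}
\sum_{\beta\in C}c_\beta P(\beta)\in O\qquad\text{for all }P\in O[t].
\end{equation}
This proves (1).

For (2), put $\pi=\ee(1/r)-1$ and write $\beta_i=\alpha'_i+b_i/r$, where $\alpha'$ is the common prime-to-$r$ part of the elements of $C$. The function $z_i=(\ee(-\alpha'_i)t_i-1)/\pi$ takes at $\beta$ a value in $O$ which is congruent to $b_i$ modulo $\pi$. By Nakayama's lemma, the indicator function of $\alpha$ on $C$ is given by a polynomial $P_0\in O[z]$ of degree at most $D(C)$. Now apply \eqref{eq:local} to $\pi^{D(C)}P_0\in O[t]$.
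\end{proof}

\section{Hodge classes which complete intersections do not detect}

In this section we prove Theorem~\ref{thm:gap}. Fix primes $p<q$ dividing $m$. We write $(x,y)$ for $x/p+y/q$, where $x\in\F_p$ and $y\in\F_q$.

\subsection{The characters}

Let $r$ be one of $p,q$, and let $r'$ be the other. Put $h_r=(r-1)/2$. Let $\ell_r$ be the order of $r'$ in $\F_r^\times/\{\pm1\}$, and put
\[
s_r=h_r/\ell_r,\qquad
e_r=\begin{cases}s_r&\text{if $-1$ is a power of $r'$ modulo $r$},\\0&\text{otherwise.}\end{cases}
\]
A \emph{half-set} is a subset $I\subseteq\F_r^\times$ containing exactly one of $x,-x$ for each $x$. Its \emph{boundary} is $\partial I=I\setminus r'I$. The smallest possible size of $\partial I$ is $e_r$, and we call $I$ \emph{minimal} if $|\partial I|=e_r$. Indeed, there are two cases.
\begin{itemize}
\item If $e_r=0$, the subgroup generated by $r'$ has odd order $\ell_r$. The minimal half-sets are those which are unions of its cosets.
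\item If $e_r=s_r$, this subgroup has $s_r$ cosets, each of size $2\ell_r$ and stable under negation. Each coset meets $\partial I$. It does so in a single point $x$ exactly when it meets $I$ in $\{x,r'x,\dots,r'^{\,\ell_r-1}x\}$. In particular, a minimal half-set is determined by its boundary.
\end{itemize}

\begin{definition}\label{def:sigma}
For half-sets $I\subseteq\F_p^\times$ and $J\subseteq\F_q^\times$, let $\alpha(I,J)$ be a tuple listing the set
\[
(I\times J)\ \cup\ (\partial I\times\{0\})\ \cup\ (\{0\}\times\partial J).
\]
Let $\Sigma=\Sigma(p,q)$ be the set of all orderings of the tuples $\alpha(I,J)$ with $I$ and $J$ minimal. Their common length is $N=h_ph_q+e_p+e_q$, and we put $n(p,q)=N-2$.
\end{definition}

By Proposition~\ref{prop:KO}, the balanced functions on $\frac1{pq}\Z/\Z$ are those of the form
\begin{equation}\label{eq:levelpq}
\begin{gathered}
\nu(x,y)=\varphi(x)+\varphi'(y),\\
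\nu(x,0)=\varphi(x)-\varphi(x/q),\qquad \nu(0,y)=\varphi'(y)-\varphi'(y/p)
\end{gathered}
\end{equation}
for $x,y\ne0$, where $\varphi$ and $\varphi'$ are odd. Taking $\varphi=\pm\frac12$ on $\pm I$ and $\varphi'=\pm\frac12$ on $\pm J$ gives $\nu_{\alpha(I,J)}$. Hence $\Sigma$ consists of Hodge characters. In particular $N$ is even, since $N/2=\sum\langle\alpha_i\rangle$ has odd denominator. The set $\Sigma$ is stable under $(\Z/m)^\times$. The entries of $\alpha(I,J)$ are distinct, and no two are opposite.

\begin{proposition}\label{prop:isolated}
Let $\alpha\in\Sigma$, and let $\beta$ be a Hodge character of $X$ which is $r$-congruent to $\alpha$. If $r\notin\{p,q\}$, then $\beta=\alpha$. If $r\in\{p,q\}$, then $\beta\in\Sigma$.
\end{proposition}

\begin{proof}
Write $\alpha=\alpha(I,J)$ and $\nu=\nu_\beta$. We regard a primitive Dirichlet character $\psi$ modulo $r^j$ as a function on $r^{-j}\Z/\Z$. It is nonzero exactly on the elements of order $r^j$, and its sum over any coset of $\frac1r\Z/\Z$ is zero.

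\emph{Case 1: $r\notin\{p,q\}$.} Suppose that $\beta-\alpha$ has order $r^j$ with $j\ge1$. Then $r$ is odd. The entries of $\beta$ have the form $(x,y,z)$, where $(x,y)$ is an entry of $\alpha$ and $z\in r^{-j}\Z/\Z$. For primitive $\psi$ modulo $r^j$, put $\nu_\psi(x,y)=\sum_z\psi(z)\nu(x,y,z)$. If $(x,y,z)$ is an entry of $\beta$, then
\begin{equation}\label{eq:entry}
\nu_\psi(x,y)=\psi(z),\qquad\nu_\psi(-x,-y)=-\psi(-1)\psi(z),
\end{equation}
and $\nu_\psi$ vanishes at all other points.

Apply Proposition~\ref{prop:KO} with $M=pqr^j$. The function $u_r$ does not contribute to $\nu_\psi$. With $\varphi(x)=\sum_z\psi(z)u_q(qx,0,qz)$ and $\varphi'(y)=\sum_z\psi(z)u_p(0,py,pz)$, we find for $x,y\ne0$ that
\begin{align*}
\nu_\psi(x,y)&=\varphi(x)+\varphi'(y),\\
\nu_\psi(x,0)&=\varphi(x)-\psi(q)\varphi(x/q)+\varphi'(0),\\
\nu_\psi(0,y)&=\varphi'(y)-\psi(p)\varphi'(y/p)+\varphi(0).
\end{align*}
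For $(x,y)\in I\times J$, the first line gives
\[
\nu_\psi(x,y)+\nu_\psi(-x,-y)=\nu_\psi(x,-y)+\nu_\psi(-x,y)=0.
\]
Taking $\psi$ odd in \eqref{eq:entry}, we see that the corresponding $z$ has order less than $r^j$. So for every primitive $\psi$ we have $\nu_\psi(x,y)=0$ whenever $x,y\ne0$. Then $\varphi$ and $\varphi'$ are constant away from $0$, and so are $\nu_\psi(\cdot,0)$ and $\nu_\psi(0,\cdot)$.

Since $p\not\equiv\pm1\pmod q$, we have $2e_q<q-1$. Thus the constant value of $\nu_\psi(0,\cdot)$ is zero. Some entry of $\beta$ has $z$ of order $r^j$, so the constant value of $\nu_\psi(\cdot,0)$ is nonzero for every primitive $\psi$. By \eqref{eq:entry}, we get $\partial I=I$, and every primitive $\psi$ is odd. This forces $r^j=3$. Thus $\beta$ is obtained from $\alpha$ by adding one and the same element $\pm\frac13$ to the entries $(x,0)$ with $x\in I$.

Put $F(t)=\sum_{x\in I}B(tx/p)$ for $t\in\F_p^\times$. Comparing the Hodge conditions for $\alpha$ and $\beta$ gives $\sum_{x\in I}B(tx/p\pm\frac13)=F(t)$ for both signs. The identity $B(a-\frac13)+B(a)+B(a+\frac13)=B(3a)$ now gives $F(3t)=3F(t)$ for all $t$, so $F=0$. The function equal to $\pm1$ on $\pm I$ is then a nonzero balanced function on $\frac1p\Z/\Z$, a contradiction.

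\emph{Case 2: $r=p$.} The argument for $r=q$ is the same. Let $j\ge1$ be minimal such that $\nu$ is supported on $\frac1{p^jq}\Z/\Z$. Write the elements of this group as $(z,y)$, with $z\in p^{-j}\Z/\Z$ and $y\in\F_q$. The tuples $\alpha$ and $\beta$ have the same $q$-parts. So for $y\in J$, the function $\nu(\cdot,y)$ is nonnegative and has at most $h_p+1$ nonzero values.

Suppose that $j\ge2$. For primitive $\psi$ modulo $p^j$, put $\nu_\psi(y)=\sum_z\psi(z)\nu(z,y)$. By Proposition~\ref{prop:KO}, there is a constant $\kappa_\psi$ with
\[
\nu_\psi(y)=\kappa_\psi\quad(y\ne0),\qquad\nu_\psi(0)=(1-\psi(q))\kappa_\psi.
\]
If $\psi$ is even, then $\nu_\psi$ is odd, so $\kappa_\psi=0$.

A function on the elements of order $p^j$ which is orthogonal to all primitive characters is invariant under translation by $\frac1p$. If it is also nonzero, and even or odd, then it has at least $2p$ nonzero values. For $y\in J$, apply this to $z\mapsto\nu(z,y)+\nu(-z,y)$, which has at most $p+1$ nonzero values. We conclude that $\nu(z,y)=0$ whenever $z$ has order $p^j$ and $y\ne0$. Hence $\kappa_\psi=0$ for all $\psi$. The same observation now applies to $\nu(\cdot,0)$, which has at most $2e_p<2p$ nonzero values. This contradicts the minimality of $j$.

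Thus $j=1$, and $\nu$ has the form \eqref{eq:levelpq}. For $y\ne0$, the sum
\[
\sum_{x\in\F_p}\nu(x,y)=p\varphi'(y)-\varphi'(y/p)
\]
is the same for $\alpha$ and $\beta$. It determines $\varphi'$, as one sees by considering a point where the difference of two solutions has largest absolute value. So $\varphi'=\pm\frac12$ on $\pm J$. For $y\in J$, both numbers $\nu(\pm x,y)=\frac12\pm\varphi(x)$ are nonnegative integers, so $\varphi(x)=\pm\frac12$. Therefore $\nu=\nu_{\alpha(I',J)}$ for some half-set $I'$, and $\beta$ consists of $\alpha(I',J)$ together with some pairs of opposite entries. As $\beta$ has length $N$, there are no such pairs and $I'$ is minimal.
\end{proof}

For the rest of this section, $v$ is an integral Hodge class for which $S=\Sigma\cap\supp v$ is nonempty. For $\alpha\in S$ and $r\in\{p,q\}$, we have $C_r(\alpha)\subseteq S$, and we put $D_r(\alpha)=D(C_r(\alpha))$. By Propositions~\ref{prop:denom} and~\ref{prop:isolated},
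\begin{equation}\label{eq:integer}
(\ee(1/p)-1)^{D_p(\alpha)}(\ee(1/q)-1)^{D_q(\alpha)}\,c_\alpha\quad\text{is a nonzero algebraic integer.}
\end{equation}

The functions $D_p$ and $D_q$ are constant on each orbit $\Omega\subseteq S$ of $(\Z/m)^\times$. The geometric mean of the absolute values of the conjugates of $1-\ee(a)$ is $r^{1/(2h_r)}$ if $a$ has order $r\in\{p,q\}$, and is $1$ if $a$ has order $pq$. Since the norm of \eqref{eq:integer} is a nonzero integer, the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
\sum_{\alpha\in\Omega}\frac{|c_\alpha|^2}{w(\alpha)}\ge\sum_{\alpha\in\Omega}W_p(\alpha)W_q(\alpha),\qquad W_r(\alpha):=r^{-(D_r(\alpha)+e_r/2)/h_r}.
\end{equation}

\subsection{Bounding the interpolation degree}

For an odd prime $r$, put
\[
\rho_r(j)=j\,r^{-(j-1)/h_r},\qquad\theta_r=\prod_{j=1}^{h_r}\min\{1,\rho_r(j)\}.
\]
The function $\log\rho_r$ is concave on the positive reals. Also $\rho_r(1)=1$ and $\rho_r(h_r+1)=(r+1)/2r$.

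\begin{lemma}\label{lem:tree}
Let $C\subseteq\F_r^N$ be nonempty, and fix an ordering of the coordinates. Suppose that the $i$th coordinate takes at most $j_i$ values on $C$ once the earlier coordinates are fixed. Then
\[
r^{-D(C)/h_r}\ge\frac1{|C|}\prod_i\min\{1,\rho_r(j_i)\}.
\]
\end{lemma}

\begin{proof}
Every function of the earlier coordinates is a polynomial. So the ideal of $C$ contains a polynomial which is monic of degree $j_i$ in $z_i$, with coefficients involving only earlier coordinates.

Use the lexicographic order in which later coordinates are larger. The monomials outside the initial ideal form a basis of the functions on $C$, and this basis is closed under taking divisors. Let $\prod z_i^{\epsilon_i}$ be a basis element of largest degree. Then $\epsilon_i<j_i$, $D(C)\le\sum\epsilon_i$, and $\prod(\epsilon_i+1)\le|C|$. Hence
\[
r^{-D(C)/h_r}\ge\prod_i\frac{\rho_r(\epsilon_i+1)}{\epsilon_i+1}\ge\frac1{|C|}\prod_i\rho_r(\epsilon_i+1).
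\]
By concavity, $\rho_r(\epsilon_i+1)\ge\min\{1,\rho_r(j_i)\}$.
\end{proof}

Put $\eta_r=2$ if $e_r=0$, and $\eta_r=1$ otherwise.

\begin{proposition}\label{prop:W}
For every $\alpha\in S$,
\[
W_q(\alpha)\ge\frac1{|C_q(\alpha)|}\;\theta_q^{h_p}\Bigl(\frac{q+1}{2q}\Bigr)^{e_p}\eta_q\,q^{-(s_q+1)/2}.
\]
The same inequality holds with $p$ and $q$ exchanged.
\end{proposition}

\begin{proof}
The argument is symmetric in the two primes. Write $C=C_q(\alpha)$, $h=h_q$, $\ell=\ell_q$ and $s=s_q$. All elements of $C$ have the same $p$-parts. For $x\in I$, call the set of positions with $p$-part $x$ a \emph{row}. There are $h_p$ rows, of which $e_p$ have length $h+1$ and the rest have length $h$.

Each point of $C$ has an associated minimal half-set $J$. Its coordinates list $J\cup\{0\}$ along each long row, $J$ along each short row, and $\partial J$ in the remaining $e_q$ positions. Once $J$ is known, the successive coordinates of a row of length $L$ take at most $L,L-1,\dots,1$ values. The rows therefore contribute the factor
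\[
\Theta=\theta_q^{h_p}\Bigl(\frac{q+1}{2q}\Bigr)^{e_p}
\]
in Lemma~\ref{lem:tree}. It remains to account for the choice of $J$.

\emph{Suppose that $e_q=s$.} Put the $s$ boundary positions first. They lie in distinct cosets of size $2\ell$, so they take at most $2\ell s,2\ell(s-1),\dots,2\ell$ values, and they determine $J$. Lemma~\ref{lem:tree} gives
\[
W_q(\alpha)\ge\frac\Theta{|C|}\prod_{j=1}^sq^{-1/(2h)}\min\{1,\rho_q(2\ell j)\}.
\]
It suffices to show that the $j$th factor is at least $q^{-b}$, where $b=j/s$. This is clear if the minimum is $1$. Otherwise, since $(q-1)q^{1/(q-1)}\ge q$, the factor is
\[
(q-1)q^{1/(q-1)}\,b\,q^{-2b}\ge b\,q^{1-2b}.
\]
So we need $bq^{1-b}\ge1$ on $[1/s,1]$. By concavity of the logarithm it is enough to check the endpoints. At $b=1$ there is equality. At $b=1/s$ the inequality follows from $q>2s$ and $2^{s-1}\ge s$.

\emph{Suppose that $e_q=0$.} Now $J$ is a union of cosets of the group of $\ell$th roots of unity, and $\ell$ is odd. Thus
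\[
P_J(T):=\prod_{y\in J}(T-y)=\sum_{j=0}^s\tau_jT^{(s-j)\ell},\qquad\tau_0=1,
\]
where $\tau_j$ is a polynomial of degree $j\ell$ in the coordinates of any one row. The $\tau_j$ determine $J$, so every function of $J$ is a polynomial in them.

The identity $P_J(T)P_J(-T)=\pm(T^{q-1}-1)$ expresses $\tau_j^2$ as a linear combination of $1$ and the products $\tau_{j-i}\tau_{j+i}$ with $i\ge1$. Give $\tau_j$ weight $j$. Making this substitution in a monomial either lowers its weight, or preserves its weight and increases the sum of the squares of its indices. The process terminates, so every function of $J$ is a combination of squarefree monomials in $\tau_1,\dots,\tau_s$. It therefore has degree at most $\ell s(s+1)/2=h(s+1)/2$ in the coordinates.

Let $C_J\subseteq C$ consist of the points with half-set $J$. We have shown that
\[
D(C)\le h(s+1)/2+\max_JD(C_J).
\]
An element $t\in(\Z/m)^\times$ with $t\equiv1\pmod p$ and $t\equiv-1\pmod q$ preserves $C$ and exchanges $C_J$ with $C_{-J}$. Hence $|C_J|\le|C|/2$, and Lemma~\ref{lem:tree} gives $q^{-D(C_J)/h}\ge2\Theta/|C|$. The claim follows.
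\end{proof}

\begin{corollary}\label{cor:R}
We have $\|v\|^2\ge R(p,q)\,m^{n+1}/2^N$, where
\[
R(p,q)=\frac{2^{h_ph_q}\,\theta_p^{h_q}\theta_q^{h_p}\,(1+\frac1q)^{e_p}(1+\frac1p)^{e_q}\,\eta_p\eta_q}{p^{(s_p+1)/2}\,q^{(s_q+1)/2}}.
\]
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:periods}(3), \eqref{eq:amgm} and Proposition~\ref{prop:W}, and recall that $N=h_ph_q+e_p+e_q$. It then suffices to show that
\[
\sum_{\alpha\in S}\frac1{|C_p(\alpha)|\,|C_q(\alpha)|}\ge1.
\]
Let $L$ be the largest size of a $p$-congruence class in $S$. Each $q$-congruence class contributes at least $1/L$ to the sum. There are at least $L$ such classes, because two distinct characters cannot be both $p$-congruent and $q$-congruent.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

We show that $R(p,q)>1$ with two exceptions, which we then treat directly.

\begin{lemma}\label{lem:numerical}
If $pq\ne15,21$, then $R(p,q)>1$.
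\end{lemma}

\begin{proof}
We first claim that $\theta_r\ge2^{-h_r/6}$ for all $r$. For $r\le19$ this follows from $\theta_3=1$ and the values
\begin{equation}\label{eq:theta}
\begin{array}{c|cccccc}
r&5&7&11&13&17&19\\ \hline
\theta_r>&0.89&0.81&0.69&0.63&0.56&0.52
\end{array}
\end{equation}
For $r\ge23$ we have $\rho_r(2h_r/3+1)=(r+2)r^{-2/3}/3\ge1$ and $\rho_r(h_r+1)>\frac12$. By concavity, $\rho_r\ge1$ on $[1,2h_r/3+1]$, and $\log_2\rho_r(h_r+1-i)\ge-(1-3i/h_r)$ for $0\le i\le h_r/3$. Summing over the integers $i\ge1$ proves the claim.

Put $A_3=0.577$ and $A_p=0.462\,h_p$ for $p\ge5$. These are lower bounds for $\frac56\log2$ and $\frac23h_p\log2$. Since $s_p\le h_p$, we get
\begin{equation}\label{eq:logR}
\log R(p,q)\ge h_q\Bigl(A_p-\frac{\log q}{2\ell_q}\Bigr)-\frac{h_p+1}2\log p-\frac12\log q.
\end{equation}
The number $2q$ divides one of $p^{\ell_q}\pm1$, so $(\log q)/\ell_q<\log p$. Substitute this bound in \eqref{eq:logR}. For $p\ge13$ we have $h_p+1\le h_q$ and $A_p-\log p>0.2$, so the result is at least $0.2h_q-\frac12\log q>0$. For $p=3,5,7,11$, the result is positive at $q=293,79,29,17$ respectively, and is increasing in $q$ from there on. Finitely many pairs remain.

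For $(p,q)=(11,13)$ we have $s_q=1$, and $R\ge2^{20}/(11^3\cdot13)>1$. For $p=7$ and $q=11,13,17,19,23$ we have $s_q=1,1,1,3,1$, and $R\ge4^{h_q}/(49\,q^{(s_q+1)/2})>1$.

Let $p=5$ and $17\le q\le73$, with $q\ne31$. Factoring $5^j\pm1$ for $j\le4$ shows that $\ell_q\ge5$. The concave function $h_q(0.924-\frac1{10}\log q)$ exceeds $5.1$ at both ends of the interval. The last two terms of \eqref{eq:logR} subtract less than $4.6$.

Let $p=3$ and $29\le q\le283$, with $q\ne41,61$. Factoring $3^j\pm1$ for $j\le5$ shows that $\ell_q\ge6$. The concave function $h_q(0.577-\frac1{12}\log q)$ exceeds $4.1$ at both ends. The last two terms of \eqref{eq:logR} subtract less than $4$.

For the remaining pairs we evaluate $R(p,q)$, using \eqref{eq:theta} for $r\le19$ and $\theta_r\ge2^{-h_r/6}$ otherwise.
\[
\begin{array}{c|c|c|c}
(p,q)&(s_p,e_p)&(s_q,e_q)&R>\\ \hline
(3,11)&(1,1)&(1,0)&1.4\\
(3,13)&(1,0)&(2,0)&1.1\\
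(3,17)&(1,1)&(1,1)&3\\
(3,19)&(1,0)&(1,1)&12\\
(3,23)&(1,1)&(1,0)&17\\
(3,41)&(1,1)&(5,5)&2
\end{array}
\qquad
\begin{array}{c|c|c|c}
(p,q)&(s_p,e_p)&(s_q,e_q)&R>\\ \hline
(3,61)&(1,0)&(6,6)&70\\
(5,7)&(1,1)&(1,1)&1.1\\
(5,11)&(2,0)&(1,0)&8\\
(5,13)&(1,1)&(3,3)&1.7\\
(5,31)&(2,0)&(5,0)&12\\
&&&
\end{array}
\]
All these values exceed $1$.
\end{proof}

\begin{lemma}\label{lem:small}
If $p=3$ and $q\in\{5,7\}$, then $N=4$ and $\|v\|^2>m^3/16$.
\end{lemma}

\begin{proof}
In both cases, $\Sigma$ consists of the orderings of
\[
(0,y),\quad(x,y),\quad(x,3y),\quad(x,-5y),\qquad x\in\F_3^\times,\ y\in\F_q^\times.
\]
It has $24$ orbits under $(\Z/m)^\times$, one for each ordering, and each has $2(q-1)$ elements. Sort the orbits into four \emph{blocks} according to the position of $(0,y)$. Exchanging the entries $(0,y)$ and $(x,y)$ sends each orbit to a \emph{partner} in another block. Exactly two orbits of a block have their partners in any given other block.

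Let $\Omega\subseteq S$ be an orbit whose block contains $j$ orbits of $S$, and let $\alpha\in\Omega$. If the partner of $\Omega$ is not in $S$, then $C_3(\alpha)$ consists of two opposite vectors, and $D_3(\alpha)=1$. Otherwise it consists of two linearly independent vectors and their negatives, and $D_3(\alpha)\le2$.

The set $C_q(\alpha)$ is a union of $j$ lines through the origin, with the origin removed. On deleting the coordinate at the position of $(0,y)$, these lines give $j$ distinct points of $\PP^2$ obtained by permuting $(1:3:-5)$. Since $1+9+25=35$, the points lie on the smooth conic $z_1^2+z_2^2+z_3^2=0$, so no three are collinear. Hence any one of them is separated from the others by a product of $\lfloor j/2\rfloor$ linear forms. A polynomial of degree $q-2$ then singles out a point on its line. Therefore
\[
D_q(\alpha)\le d:=q-2+\lfloor j/2\rfloor.
\]

Put $E(\Omega)=\sum_{\alpha\in\Omega}|c_\alpha|^2/w(\alpha)$. We find numbers $E_j$ such that $E(\Omega)\ge E_j$ when the partner of $\Omega$ is not in $S$, and $E(\Omega)\ge E_j/3$ in any case. For $q=7$, \eqref{eq:amgm} allows us to take $E_j=4\cdot7^{-11/6-\lfloor j/2\rfloor/3}$. Then $jE_j>0.096$ for $1\le j\le6$.

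For $q=5$ we also use rationality. Write $D=D_3(\alpha)$. The number $E(\Omega)/2$ is the trace of $|c_\alpha|^2/w(\alpha)$ from the real subfield of $\Q(\mu_{15})$. Normalize valuations so that rational primes have valuation $1$. By \eqref{eq:integer}, each conjugate of this element has valuation at least $-D-\frac12$ above $3$, at least $-\frac d2-\frac14$ above $5$, and is integral elsewhere. So $E(\Omega)/2$ is a positive integer multiple of $3^{-D}5^{-\lfloor d/2\rfloor}$. When $d$ is even, \eqref{eq:amgm} shows that this integer is at least $4\cdot3^{-1/2}5^{-1/4}>1$, and hence at least $2$. We may therefore take
\[
(E_1,\dots,E_6)=\tfrac1{375}(50,20,20,10,10,4).
\]

For both values of $q$ and all $j$, we have
\[
jE_j\ge0.064,\qquad\bigl(j-\tfrac23\min\{j,2\}\bigr)E_j\ge0.032.
\]
If $S$ meets one block, no partners occur, and that block contributes at least $0.064$ to $\sum_\Omega E(\Omega)$. If $S$ meets two blocks, each contributes at least $0.032$. If it meets three or more, each contributes at least $0.064/3$. By Proposition~\ref{prop:periods}(3), $\|v\|^2\ge0.064\,m^3>m^3/16$.
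\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The inequality follows from Corollary~\ref{cor:R} and Lemmas~\ref{lem:numerical} and~\ref{lem:small}. The class of a complete intersection is an integral Hodge class, so the last assertion follows from Proposition~\ref{prop:ci}.
\end{proof}

\section{Complete intersections in prime power degree}

In this section $m$ is a power of an odd prime $p$. We prove the following.

\begin{theorem}\label{thm:primepower}
For every Hodge character $\alpha$ of $X^n_m$, there is an identity \eqref{eq:koszul} in nonconstant forms whose Jacobian determinant has a nonzero coefficient on $M(\alpha)$.
\end{theorem}

\subsection{Decomposing a Hodge character into trees}

Regard the nonzero elements of $\frac1m\Z/\Z$ as the vertices of a forest, in which $a$ is a child of $pa$. Let $T$ be a nonempty connected set of vertices, all of order less than $m$. It has a unique top vertex $b_T$, for which $pb_T\notin T$. Let $L(T)$ be the set of children of vertices of $T$ which do not lie in $T$. Define $\alpha_T$ to be the tuple consisting of the elements of $L(T)$, followed by $-b_T$. It has $(p-1)|T|+2$ entries.

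\begin{lemma}\label{lem:trees}
Up to order, every Hodge character is a concatenation of tuples $\alpha_T$ and pairs $(b,-b)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:KO}, $\nu_\alpha(a)=u(pa)-u(a)$, where $u$ is odd and is supported on elements of order less than $m$. Descending induction on the order shows that $u$ takes integer values. Let $T$ run through the connected components of the sets $\{u\ge j\}$ for $j\ge1$, with repetitions, and let $\alpha'$ be the concatenation of the $\alpha_T$.

We have $u(a)=\sum_T(1_T(a)-1_T(-a))$. The function $1_T(pa)-1_T(a)$ equals $1$ on $L(T)$, equals $-1$ at $b_T$, and vanishes elsewhere. Hence $\nu_{\alpha'}=\nu_\alpha$.

If $T$ is a component of $\{u\ge j\}$, then $u(pa)\ge j>u(a)$ for $a\in L(T)$, and $u(pb_T)<j\le u(b_T)$. So $\nu_\alpha$ is positive at every entry of $\alpha'$. In particular, no two entries of $\alpha'$ are opposite. It follows that $\alpha$ is obtained from $\alpha'$ by adding pairs.
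\end{proof}

\subsection{The cycle attached to a tree}

When $T$ is a single vertex, the construction below is that of Aoki \cite{Aoki87}.

\begin{proof}[Proof of Theorem~\ref{thm:primepower}]
Adding identities of the form \eqref{eq:koszul} in disjoint sets of variables multiplies their Jacobian determinants. By Lemma~\ref{lem:trees}, it is enough to treat $\alpha_T$ and $(b,-b)$. We include the second case by taking $T=\emptyset$, $L(T)=\{b\}$ and $b_T=b$. Name the variables $x_a$ for $a\in L(T)$, and $x_*$ for the last entry.

Write $o(a)$ for the order of $a$. Working upwards, define
\[
Y_a=x_a^{m/o(a)}\quad(a\in L(T)),\qquad Y_b=p^{1/o(b)}\prod_{pa=b}Y_a\quad(b\in T).
\]
Each $Y_a$ has degree $m/o(a)$. Put $U_a=Y_a^{o(a)}$, and let $U_a^s$ denote $Y_a^{s\,o(a)}$ when $s\,o(a)\in\Z$.

Fix $b\in T$. For its $p$ children $a$, put $y_a=Y_a^{o(b)}$, and let $\sigma_1,\dots,\sigma_p$ be the elementary symmetric polynomials in the $y_a$. Then $y_a^p=U_a$ and $p\sigma_p=U_b$. Express $\sum y_a^p$ in terms of the $\sigma_i$ by Newton's identities. The coefficient of $\sigma_p$ is $p$, and that of $\sigma_i\sigma_{p-i}$ is $-p$. Every monomial other than $\sigma_p$ is divisible by some $\sigma_i$ with $i\le h_p$. Therefore
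\begin{equation}\label{eq:newton}
\sum_{pa=b}U_a=U_b+\sum_{i=1}^{h_p}\sigma_i\sigma'_i,\qquad\sigma'_i\in-p\sigma_{p-i}+\Z[\sigma_1,\dots,\sigma_{p-i-1}].
\end{equation}

Put $\omega_b=\bigwedge_i(d\sigma_i\wedge d\sigma'_i)$. By triangularity, $dU_b\wedge\omega_b$ is a nonzero multiple of $d\sigma_1\wedge\dots\wedge d\sigma_p$, which is the Vandermonde determinant of the $y_a$ times $\pm\bigwedge dy_a$. So for $s\in\frac1{o(b)}\Z$ we have, up to a nonzero constant,
\begin{equation}\label{eq:vandermonde}
U_b^s\,\dlog U_b\wedge\omega_b=\sum_\pi\pm\prod_{pa=b}U_a^{(s+\pi(a))/p}\bigwedge_{pa=b}\dlog U_a,
\end{equation}
where $\pi$ runs over the bijections from the children of $b$ to $\{0,\dots,p-1\}$.

At the top, put $o=o(b_T)$, $Y=Y_{b_T}$ and $Y_*=x_*^{m/o}$. Then $U_{b_T}+x_*^m=Y^o+Y_*^o=fg$ with $f=Y+Y_*$, and
\begin{equation}\label{eq:top}
df\wedge dg=o\,\frac{Y_*^{o-1}-Y^{o-1}}{Y+Y_*}\,dY\wedge dY_*=o\sum_{j=1}^{o-1}\pm Y^jY_*^{o-j}\,\dlog Y\wedge\dlog Y_*.
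\end{equation}
Summing \eqref{eq:newton} over $b\in T$ expresses the Fermat polynomial as a sum of $h_p|T|+1$ products of nonconstant forms. This is half the number of variables, as required.

The Jacobian determinant of these forms is, up to sign, the coefficient of $\bigwedge dx$ in $df\wedge dg\wedge\bigwedge_b\omega_b$. Expand this form using \eqref{eq:top}, and then using \eqref{eq:vandermonde} from the top down. We get one nonzero term for each choice of $j$ and of a bijection $\pi$ at every vertex. All exponents $s$ lie strictly between $0$ and $1$. Thus $(s+\pi(a))/p$ determines both $s$ and $\pi(a)$, and different choices give different monomials.

Take $j/o=\langle b_T\rangle$, and at each vertex take the bijection with $\langle a\rangle=(\langle b\rangle+\pi(a))/p$. The resulting term is a nonzero multiple of $M(\alpha_T)\bigwedge dx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
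If $m$ is not a prime power, then (1) fails by Theorem~\ref{thm:gap}. Suppose that $m$ is a prime power. The complex span of the classes of complete intersections is stable under $G$, and contains the class of a linear section of $X$. By Theorems~\ref{thm:det} and~\ref{thm:primepower}, it has nonzero projection to $V(\alpha)$ for each Hodge character $\alpha$. It therefore contains all these lines. Since the classes are rational, they span the Hodge classes over $\Q$.
\end{proof}

\section{Koszul factorizations and the degree 33 Fermat fourfold}

Favero and Kelly restate the Hodge conjecture for $X$ as the existence of a matrix factorization of $Q$ whose primitive Chern character involves $M(\alpha)$ for every Hodge character $\alpha$ \cite[Conjecture~1.6]{FK}. We can now say for which odd degrees Koszul factorizations always suffice.

\begin{corollary}\label{cor:MF}
Let $m$ be odd.
\begin{enumerate}
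\item If $m$ is a prime power, then for every even $n$ there is a direct sum of Koszul factorizations of $Q$ whose primitive Chern character involves $M(\alpha)$ for every Hodge character $\alpha$.
\item Suppose that $p<q$ are primes dividing $m$, that $n=n(p,q)$, and that $\alpha\in\Sigma(p,q)$. If a factorization of $Q$ is built from Koszul factorizations by shifts, twists and cones, then its primitive Chern character does not involve $M(\alpha)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider the Koszul factorization attached to an expression of $Q$ as a sum of products of forms. If one of the forms is a nonzero constant, the factorization is contractible. Otherwise there are at least $k+1$ products, because $X$ is smooth. By \cite[Theorem~3.12]{FK}, the primitive Chern character vanishes if there are more than $k+1$. If there are exactly $k+1$, it is a nonzero multiple of the Jacobian determinant in Theorem~\ref{thm:det}.

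Part (2) now follows from Theorem~\ref{thm:gap}, since the primitive Chern character is additive in triangles and changes at most by a sign under shifts and twists. For (1), take the direct sum of the factorizations in Theorem~\ref{thm:primepower}, with positive multiplicities chosen outside finitely many hyperplanes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:33}]
The monomial is $M(\alpha)$ for $\alpha=\frac1{33}(19,7,13,10,28,22)$. In the coordinates $(x,y)=x/3+y/11$, the entries of $\alpha$ are
\[
(2,10),\quad(2,6),\quad(2,8),\quad(2,7),\quad(2,2),\quad(2,0).
\]
Take $I=\{2\}$ and let $J=\{2,6,7,8,10\}$ be the set of nonsquares modulo $11$. Then $\partial I=I$ and $\partial J=\emptyset$, and both half-sets are minimal. So $\alpha\in\Sigma(3,11)$, and Corollary~\ref{cor:MF}(2) applies.
\end{proof}

Concretely, an integral Hodge class on $X^4_{33}$ which involves this monomial has $\|v\|^2>856{,}000$. A complete intersection has $\|[Z]\|^2\le(16\cdot17)^3/33<610{,}000$.

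\begin{remark}
Two questions are left open. First, we do not treat even degrees. There, adding $\frac12$ to every entry of a character in $\Sigma(p,q)$ gives another Hodge character, so Proposition~\ref{prop:isolated} fails as stated. Second, Theorem~\ref{thm:gap} concerns only the dimension $n(p,q)$. We do not know whether a complete intersection in higher dimension can detect a character obtained from one in $\Sigma(p,q)$ by appending pairs $(b,-b)$.
\end{remark}

\end{document}
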